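\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\Bin}{\mathsf{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}

\begin{document}

\title{A Short Proof of the Minimax Rates for Estimating\\ Divergences between Discrete Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained derivation of the minimax risk of estimating the $\alpha$-divergence between two discrete distributions with bounded likelihood ratio, for every integer $\alpha\ge1$. For the Kullback--Leibler divergence we recover the theorem of Han, Jiao and Weissman in full. For $\alpha\ge2$ their stated upper bound is false when the first sample is small. We give a counterexample and prove the correct rate for all sizes of that sample, which yields their rate wherever it holds. The estimator uses no Poissonization, sample splitting or explicit polynomial, and it does not distinguish smooth from non-smooth regimes. The upper bound rests on one Cauchy estimate, and the lower bound on one divided difference.
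\end{abstract}

\tableofcontents

\section{Introduction}
In testing, compression and learning, the divergence between two distributions often has to be estimated from data. Suppose that we see $m$ draws from $P=(p_1,\dots,p_k)$ and $n$ draws from $Q=(q_1,\dots,q_k)$, all independent. We wish to estimate the Kullback--Leibler (KL) divergence or an $\alpha$-divergence of integer order,
\begin{align*}
D_1(P\|Q)=\sum_{i=1}^k p_i\log\frac{p_i}{q_i},\qquad
D_\alpha(P\|Q)=\frac{1}{\alpha(\alpha-1)}\left(\sum_{i=1}^k\frac{p_i^\alpha}{q_i^{\alpha-1}}-1\right),\quad \alpha\ge2 .
\end{align*}

Han, Jiao and Weissman \cite{HJW20} stated the minimax rates for this problem, together with an estimator that avoids Poissonization, sample splitting and explicit approximating polynomials. Their argument interpolates between a smooth and a non-smooth regime. It takes two dozen lemmas and draws on several results from approximation theory. We keep the three features of their estimator and shorten the proof in three ways.
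\begin{enumerate}
\item No regimes: We start from a statistic whose bias is given by an exact formula, and subtract an estimate of that bias. Every symbol is treated alike, so no tail bounds or Taylor expansions are needed.
\item No approximation theory: The only approximation needed for the upper bound follows from Cauchy's estimate for a coefficient of $(1+tw)^n(1-t/w)^n$. It serves for all $\alpha$ and for the entropy.
\item No Poissonization in the lower bound: We integrate the bias of an arbitrary estimator against a divided difference, one symbol at a time. This works in the multinomial model and needs neither approximate probability vectors nor concentration of the priors.
\end{enumerate}
Beyond calculus, we quote only the Efron--Stein inequality, Le Cam's two-point bound, and the mean value theorem for divided differences.

\subsection{Notations}
We write $\Bin(n,q)$ for the binomial law, $(x)_s=x(x-1)\cdots(x-s+1)$, and $\|\rho\|$ for the total mass of $|\rho|$ when $\rho$ is a signed measure. The counts of symbol $i$ in the two samples are $M_i$ and $N_i$. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\alpha$ and on the constants implicit in the hypotheses. We take $k$ to be larger than such a constant.\footnote{This loses nothing relative to \cite{HJW20}. Under the hypotheses there, bounded $k$ forces bounded $n$ and $U$. For $U\ge2$ the rates and the risk are then all of order one: take $P=(1,0)$ and compare $Q=(\frac12,\frac12)$ with $Q=(\frac34,\frac14)$.}

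\subsection{Main Results}
Let $\calM_k(U)$ be the set of pairs $(P,Q)$ with $p_i\le Uq_i$ for all $i$, and let
\begin{align*}
R_\alpha=\inf_{\widehat D}\sup_{(P,Q)\in\calM_k(U)}\bE|\widehat D-D_\alpha(P\|Q)| .
\end{align*}
For $\alpha\ge2$, Theorem 1 of \cite{HJW20} assumes
\begin{align}\label{eq:hyp}
m\gtrsim U^{2\alpha-2},\qquad n\gtrsim \frac{kU^\alpha}{\log k}+U^{2\alpha-1},\qquad U\gtrsim(\log k)^2,\qquad \log k\gtrsim\log n,
\end{align}
and asserts that $R_\alpha$ has the order of
\begin{align}\label{eq:old}
\frac{kU^\alpha}{n\log n}+\frac{U^{\alpha-1}}{\sqrt m}+\frac{U^{\alpha-1/2}}{\sqrt n}.
\end{align}
\emph{This assertion is false as stated.} Take $k$ even, $U=(\log k)^2$, $m=\lceil U^{2\alpha}\rceil$ and $n=k^2$. Then \eqref{eq:hyp} holds and \eqref{eq:old} tends to zero. Let $Q$ be uniform, and let $P$ either equal $Q$ or be uniform on a random half of the alphabet. The divergence is $0$ in the first case and $(2^{\alpha-1}-1)/(\alpha(\alpha-1))$ in the second. In both cases the $P$-sample contains a repetition with probability at most $m^2/k\to0$, and given no repetition it is uniform on the $m$-tuples of distinct symbols. The cases cannot be told apart, so $R_\alpha\gtrsim1$. The faulty step is Lemma 18 of \cite{HJW20}, which bounds the second moment of the unbiased estimator of $p^\alpha$ by $O(p^{2\alpha})$. Its true order is $p^{2\alpha}+(p/m)^\alpha$.

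The correct rate has a different logarithm, and it holds under weaker hypotheses.

\begin{theorem}\label{thm:alpha}
Let $\alpha\ge2$ be an integer, and put
\begin{align*}
B=k^{1/\alpha}\min\{1,mU/n\},\qquad \Lambda=\log(1+B).
\end{align*}
If $n\gtrsim U\gtrsim(\log k)^2$, then for every $m\ge1$,
\begin{align*}
R_\alpha\asymp\min\left\{U^{\alpha-1},\frac{kU^\alpha}{n\Lambda}\right\}+\frac{U^{\alpha-1}}{\sqrt m}+\frac{U^{\alpha-1/2}}{\sqrt n}.
\end{align*}
An estimator that uses no Poissonization, sample splitting or explicit polynomial achieves this rate.
\end{theorem}

Under \eqref{eq:hyp} we have $\Lambda\lesssim\log k\asymp\log n$ and $kU^\alpha/(n\log n)\lesssim1$. This gives the following.

\begin{corollary}
Under \eqref{eq:hyp}, the lower bound of order \eqref{eq:old} always holds. The matching upper bound holds if $mU\ge nk^{\delta-1/\alpha}$ for a fixed $\delta>0$, and in particular if $mU\gtrsim n$.
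\end{corollary}

Since Theorem \ref{thm:alpha} is sharp, it gives the upper bound \eqref{eq:old} in every other case where that bound is true as well. For the KL divergence no correction is needed, and the next statement is Theorem 2 of \cite{HJW20}.

\begin{theorem}\label{thm:KL}
Suppose that $m\gtrsim k/\log k$, $n\gtrsim kU/\log k$, $U\gtrsim(\log k)^2$ and $\log k\gtrsim\log(m+n)$. Then
\begin{align*}
R_1\asymp\frac{k}{m\log m}+\frac{kU}{n\log n}+\frac{\log U}{\sqrt m}+\sqrt{\frac Un}.
\end{align*}
An estimator that uses no Poissonization, sample splitting or explicit polynomial achieves this rate.
\end{theorem}

\subsection{Related Work}
The standard route to such upper bounds is best polynomial approximation, developed for the entropy in \cite{JVHW15,WY16}. The KL rate was first obtained in this way, independently by Bu, Zou, Liang and Veeravalli \cite{BZLV18} and in the 2016 version of \cite{HJW20}. Those proofs use Poissonization and sample splitting. For integer $\alpha\ge2$, the need for $k^{1-1/\alpha}$ samples is familiar from R\'enyi entropy \cite{AOST17}; see \cite{Sko17} for divergences from a known $Q$. This is the effect that \eqref{eq:old} misses. We have not found the rate of Theorem \ref{thm:alpha} in the literature.

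A second route fits a measure to the data by linear programming \cite{VV11,HJW18,JPW20}. From \cite{HJW18,HJW20} we take the idea that the approximating polynomial need only appear in the analysis of such a fit. From \cite{HJW20} we also take the use of the Efron--Stein inequality in place of Poissonization. Our fit differs in that it estimates only the bias of a simpler statistic. For the KL divergence that statistic is the estimator of Zhang and Grabchak \cite{ZG14}, written with harmonic numbers as in \cite{CNMW23}; see also \cite{Mes25}. The weights in the proof of Lemma \ref{lem:approx} are a binomial analogue of the Bessel-type smoothing of Orlitsky, Suresh and Wu \cite{OSW16}.

Lower bounds from moment-matching priors go back to \cite{LNS99,CL11}, and our hard families adapt those of \cite{WY16,BZLV18,HJW20}. Divided differences on the perfect squares, with an added node to make the weights summable, appear in \v{S}palek's dual polynomial for OR \cite{Spa08}. Wang \cite{Wan26} recently used such nodes to build explicit priors for R\'enyi entropy, in the Poissonized model. Lemma \ref{lem:sigma} is a variant of these constructions. We combine it with the usual hybrid argument, applied here to the bias.

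\subsection{Organization}
Section \ref{sec:construction} defines the estimators, and Section \ref{sec:analysis} proves the upper bound of Theorem \ref{thm:alpha}. Appendix \ref{app:aux} records two standard facts. Appendix \ref{app:KL} proves the upper bound of Theorem \ref{thm:KL}, and Appendix \ref{app:lower} proves both lower bounds. The lemmas are proved in Appendices \ref{app:main} and \ref{app:auxproof}.

\section{Estimator Construction}\label{sec:construction}
We first estimate $F=\sum_i p_i^\alpha\varphi(q_i)$ for any integer $\alpha\ge1$. The function $\varphi$, and a weight $G$ on $\{0,\dots,n\}$ that estimates it, are
\begin{align*}
\varphi(q)&=q^{1-\alpha}, & G(j)&=\prod_{\ell=1}^{\alpha-1}\frac{n+\ell}{j+\ell} &&\text{if }\alpha\ge2,\\
\varphi(q)&=\log\frac1q, & G(j)&=\sum_{\ell=j+1}^n\frac1\ell &&\text{if }\alpha=1.
\end{align*}
Let $\pi_j(q)=\bP(\Bin(n,q)=j)$ and $u(x)=(x)_\alpha/(m)_\alpha$, so that $\bE u(M_i)=p_i^\alpha$. The function
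\begin{align*}
\beta(q)=q^\alpha\Big(\varphi(q)-\sum_{j=0}^n\pi_j(q)G(j)\Big),\qquad \beta(0)=0,
\end{align*}
is the rescaled bias of $G$, and it is continuous on $[0,1]$. The estimator has three steps.
\begin{enumerate}
\item Compute the statistics
\begin{align*}
T=\sum_{i=1}^k u(M_i)G(N_i),\qquad S_j=\sum_{i=1}^k u(M_i)\ind\{N_i=j\},\quad 0\le j\le n .
\end{align*}
\item With $W=kU^\alpha$, let $\widehat\mu$ solve the linear program
\begin{align}\label{eq:LP}
\text{minimize}\quad \Delta(\mu)=\sum_{j=0}^n2^{-j}\left|S_j-\int q^\alpha\pi_j(q)\,\mu(dq)\right|
\end{align}
over positive measures on $[0,1]$ of mass at most $W$. A minimizer exists by weak compactness.
\item Output $\widehat F=T+\int\beta\,d\widehat\mu$.
\end{enumerate}
As in \cite{HJW20}, the program has infinitely many variables and uses $k$ and $U$. It involves no threshold, degree or tuning constant.

\subsection{Construction for $\alpha\ge2$}
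Let $\widehat D_\alpha$ be the projection of $(\widehat F-1)/(\alpha(\alpha-1))$ onto $[0,U^{\alpha-1}]$, an interval that contains $D_\alpha$. Two cases need a word.
\begin{itemize}
\item If $m<\alpha$, output $0$. The error is at most $U^{\alpha-1}\lesssim U^{\alpha-1}/\sqrt m$, so from now on the upper bound assumes $m\ge\alpha$.
\item If $B<1$, the $Q$-sample is larger than is useful, and we run the estimator on $n'=\lfloor k^{1/\alpha}mU\rfloor$ of its points. Averaging over all choices of these points gives a symmetric estimator whose risk is no larger.
\end{itemize}

\subsection{Construction for the KL divergence}
Here $D_1=F-H$, where $H=\sum_ip_i\log(1/p_i)$. Let $\widetilde G$, $\widetilde\pi_j$ and $\widetilde\beta$ be the functions above for $\alpha=1$, with $m-1$ in place of $n$. Put
\begin{align*}
\widetilde T=\sum_{i:M_i\ge1}\frac{M_i}{m}\widetilde G(M_i-1),\qquad
\widetilde S_j=\frac{j+1}{m}\sum_{i=1}^k\ind\{M_i=j+1\},\quad 0\le j\le m-1.
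\end{align*}
Let $\widehat\nu$ solve \eqref{eq:LP} with $\widetilde S_j$, $\widetilde\pi_j$ and $W=k$, and call the objective $\widetilde\Delta$. The estimator is
\begin{align*}
\widehat D_1=\widehat F-\widetilde T-\int\widetilde\beta\,d\widehat\nu .
\end{align*}

\section{Estimator Analysis}\label{sec:analysis}
The measure $\mu^\star=\sum_{i:q_i>0}(p_i/q_i)^\alpha\delta_{q_i}$ is feasible for \eqref{eq:LP}. It satisfies $\bE S_j=\int q^\alpha\pi_j\,d\mu^\star$ and $F-\bE T=\int\beta\,d\mu^\star$. Hence
\begin{align}\label{eq:decomp}
\widehat F-F=(T-\bE T)+\int\beta\,d(\widehat\mu-\mu^\star).
\end{align}

\subsection{A deterministic inequality}
The following lemma says that $\beta$ is almost a linear combination of the functions fitted in \eqref{eq:LP}. The parameter $L$ appears only in the analysis.

\begin{lemma}\label{lem:approx}
Let $\alpha\ge1$, $n\ge2$ and $1\le L\le n/\alpha$. There are numbers $c_0,\dots,c_n$ such that
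\begin{align*}
|c_j|\lesssim n^{\alpha-1}e^{2\alpha L}2^{-j},\qquad
\sup_{0\le q\le1}\Big|\beta(q)-\sum_{j=0}^nc_jq^\alpha\pi_j(q)\Big|\lesssim\frac1{nL}.
\end{align*}
\end{lemma}

For any feasible $\mu$, the minimality of $\widehat\mu$ gives
$\sum_j2^{-j}|\int q^\alpha\pi_j\,d(\widehat\mu-\mu)|\le\Delta(\widehat\mu)+\Delta(\mu)\le2\Delta(\mu)$.
Both measures have mass at most $W$, so Lemma \ref{lem:approx} yields
\begin{align}\label{eq:det}
\left|\int\beta\,d(\widehat\mu-\mu)\right|\lesssim\frac{W}{nL}+e^{2\alpha L}n^{\alpha-1}\Delta(\mu).
\end{align}

\subsection{Variance analysis}
Since $\Delta(\mu^\star)=\sum_j2^{-j}|S_j-\bE S_j|$, only variances remain to be bounded.

\begin{lemma}\label{lem:var}
Let $V=kU^{2\alpha}n^{-2}\big(1+\frac{n}{mU}\big)^\alpha$. For every $\alpha\ge1$ we have $n^{\alpha-1}\bE\Delta(\mu^\star)\lesssim\sqrt V$. For $\alpha\ge2$ we also have
\begin{align*}
\var(T)\lesssim V+\frac{U^{2\alpha-2}}m+\frac{U^{2\alpha-1}}n.
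\end{align*}
\end{lemma}

Now let $\alpha\ge2$, and note that $\sqrt V\asymp (kU^\alpha/n)B^{-\alpha/2}$. Combining \eqref{eq:decomp}, \eqref{eq:det} and Lemma \ref{lem:var} gives
\begin{align*}
\bE|\widehat F-F|\lesssim\frac{kU^\alpha}{n}\left(\frac1L+\frac{e^{2\alpha L}}{B^{\alpha/2}}\right)+\frac{U^{\alpha-1}}{\sqrt m}+\frac{U^{\alpha-1/2}}{\sqrt n}.
\end{align*}
If $B\ge1$, take $L=1+\frac18\log B$, which is admissible because $n\gtrsim(\log k)^2$. The bracket is then $O(1/\Lambda)$.

If $B<1$, apply the same bound with $n'$ in place of $n$. The corresponding value of $B$ is at least $1$. Moreover $n'\asymp nB\asymp n\Lambda$ and $n'\ge mU$, so the bound is $O(kU^\alpha/(n\Lambda)+U^{\alpha-1}/\sqrt m)$.

In both cases the projection keeps the error below $U^{\alpha-1}$. This proves the upper bound of Theorem \ref{thm:alpha}.

\appendix
\section{Auxiliary Lemmas}\label{app:aux}
Below, $M_i'\sim\Bin(m-1,p_i)$ is independent of $N_i$, and $N_i'\sim\Bin(n-1,q_i)$ is independent of $M_i$.

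\begin{lemma}\label{lem:ES}
For any real function $f$ on $\{0,\dots,m\}\times\{0,\dots,n\}$,
\begin{align*}
\var\Big(\sum_if(M_i,N_i)\Big)\le{}&\sum_imp_i\,\bE\big[(f(M_i'+1,N_i)-f(M_i',N_i))^2\big]\\
&+\sum_inq_i\,\bE\big[(f(M_i,N_i'+1)-f(M_i,N_i'))^2\big].
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:binom}
For integers $s\ge0$ and $0\le j\le n$,
\begin{align}\label{eq:shift}
q^s\pi_j(q)\prod_{\ell=1}^s\frac{n+\ell}{j+\ell}=\bP(\Bin(n+s,q)=j+s).
\end{align}
If $X\sim\Bin(n,q)$ or $X\sim\Bin(n-1,q)$, then, with constants depending on $s$,
\begin{align*}
\bE[(X+1)^{-s}]\lesssim(1+nq)^{-s},\qquad \bE[(X)_s^2]\lesssim(nq)^s+(nq)^{2s}.
\end{align*}
\end{lemma}

\section{Upper Bound for the KL Divergence}\label{app:KL}
Let $\nu^\star=\sum_i\delta_{p_i}$. The identity $\bE[M_ih(M_i-1)]=mp_i\bE h(M_i')$ shows that $\bE\widetilde S_j=\int p\,\widetilde\pi_j(p)\,\nu^\star(dp)$ and $H-\bE\widetilde T=\int\widetilde\beta\,d\nu^\star$. Therefore
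\begin{align}\label{eq:decompKL}
\widehat D_1-D_1=\big(T-\widetilde T-\bE[T-\widetilde T]\big)+\int\beta\,d(\widehat\mu-\mu^\star)-\int\widetilde\beta\,d(\widehat\nu-\nu^\star).
\end{align}
Put $E=k/m+kU/n$.

\subsection{The two corrections}
Lemma \ref{lem:var} gives $\bE\Delta(\mu^\star)\lesssim E/\sqrt k$. By Lemma \ref{lem:ES} and the identity above,
\begin{align*}
\var\Big(\sum_i\ind\{M_i=j+1\}\Big)\le\sum_imp_i\,\bP(M_i'\in\{j,j+1\})\le(j+2)k,
\end{align*}
so $\bE\widetilde\Delta(\nu^\star)\lesssim\sqrt k/m\le E/\sqrt k$. Apply \eqref{eq:det} to both programs with $L=\frac18\log k$. The two integrals in \eqref{eq:decompKL} then have expected absolute value $O(E/L+Ek^{-1/4})=O(E/\log k)$.

\subsection{The variance of $T-\widetilde T$}
We first claim that for $N\sim\Bin(n,q)$ with $q>0$,
\begin{align}\label{eq:logmom}
\bE\big[(G(N)+\log q)^2\big]\lesssim1+\frac1{nq}.
\end{align}
Indeed, with $x=(N+1)/((n+1)q)$ we have $|G(N)+\log q+\log x|\le1$ and $\log^2x\le x+1/x$. Also $\bE x\le1+1/(nq)$, and $\bE[1/x]\le1$ by \eqref{eq:shift}.

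Now apply Lemma \ref{lem:ES} to $f(M,N)=\frac Mm(G(N)-\widetilde G(M-1))$, with $f(0,N)=0$. Its increments are
\begin{align*}
f(M+1,N)-f(M,N)=\frac{G(N)-\widetilde G(M)+\ind\{M\ge1\}}m,\qquad
f(M,N+1)-f(M,N)=\frac{-M}{m(N+1)}.
\end{align*}
Use \eqref{eq:logmom} for $G$ and for $\widetilde G$ in the first increment, and Lemma \ref{lem:binom} in the second. This gives
\begin{align*}
\var(T-\widetilde T)&\lesssim\sum_{i:p_i>0}\left[\frac{p_i}m\left(1+\log^2\frac{p_i}{q_i}+\frac1{nq_i}+\frac1{mp_i}\right)+\frac{p_i^2+p_i/m}{nq_i}\right]
\lesssim\frac{\log^2U}m+\frac Un+\frac{E^2}k,
\end{align*}
where we used $p_i\le Uq_i$ and $\log^2(p_i/q_i)\le\log^2U+1+q_i/p_i$. Hence
\begin{align*}
\bE|\widehat D_1-D_1|\lesssim \frac{E}{\log k}+\frac{\log U}{\sqrt m}+\sqrt{\frac Un}.
\end{align*}
The hypotheses of Theorem \ref{thm:KL} give $\log k\asymp\log m\asymp\log n$, so this is the claimed upper bound.

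\section{Minimax Lower Bounds}\label{app:lower}
The square-root terms follow from Le Cam's bound \cite[Theorem 2.2]{Tsy09}: if the data laws at two parameters have KL divergence at most $K$, and the targets differ by $g$, then the minimax absolute error is at least $ge^{-K}/8$. The other terms use two lemmas.

\begin{lemma}\label{lem:sigma}
There are absolute constants $c_0,C_0>0$ such that, for each even $L\ge2$, some finitely supported signed measure $\sigma$ on $[0,L^2]$ has the following properties.
\begin{enumerate}
\item[(a)] For every smooth $f$ on $[0,L^2]$ we have $\int f\,d\sigma=\omega f^{(L+2)}(\xi)$ for some $\xi\in[0,L^2]$, where $0<\omega\le L!$. In particular, $\sigma$ annihilates affine functions.
\item[(b)] $\|\sigma\|\ge2$ and $\int(1+y)\,d|\sigma|\le C_0$.
\item[(c)] $\int f\,d\sigma\ge c_0$ if $f(y)$ is $y\log y$, or $-\log(1+y)$, or $(1+y)^{-r}$ with an integer $r\ge1$.
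\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hybrid}
Let $\rho$ be a signed measure on a finite set $\calZ$ with $\rho(\calZ)=0$ and $\|\rho\|\ge2$. Let $\kappa\ge1$ be an integer, and let $w:\calZ\to[0,\infty)$ satisfy $\kappa\int w\,d|\rho|\le\frac14$. Suppose that $b:\calZ^\kappa\to\mathbb R$ satisfies, for each $i$,
\begin{align*}
\int b(z)\,\rho(dz_i)\ge\gamma\ge0\qquad\text{whenever}\quad\sum_{j\ne i}w(z_j)<\frac12 .
\end{align*}
Then $\max|b|\ge\kappa\gamma/(2\|\rho\|+1)$.
\end{lemma}

We take $b$ to be the bias of an estimator, so that $\max|b|$ is a lower bound on its risk. The expectation of an estimator is controlled by the following observation. If $Q_x=Q+x(\delta_i-\delta_j)$ is a probability vector for all $x$ in an interval, then on that interval every function $h$ of $n$ observations satisfies
\begin{align}\label{eq:deriv}
\left|\frac{d^\ell}{dx^\ell}\bE_{Q_x}h\right|\le(2n)^\ell\max|h|.
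\end{align}
Indeed, the $\ell$th derivative of $Q_x^{\otimes n}$ is a sum of at most $n^\ell$ signed product measures, each of norm $2^\ell$.

\subsection{Lower bounds for all $\alpha\ge1$}
For $\alpha=1$ we assume the hypotheses of Theorem \ref{thm:KL}, which imply $n\gtrsim U$ and $\log U\lesssim\log k$. In that case we set $B=k$ and $\Lambda=\log(1+k)$.

\paragraph{The square-root terms.}
Take $P=(p,1-p,0,\dots,0)$ and $Q=(q,1-q,0,\dots,0)$ with $p\in[\frac12,\frac34]$ and $q\in[\frac1U,\frac2U]$. Since $U$ is large, $p/q\in[U/4,U]$ and $(1-p)/(1-q)\le1$. Differentiating, we find $-\partial_qD_\alpha\gtrsim U^\alpha$. We also find $\partial_pD_\alpha\gtrsim U^{\alpha-1}$ for $\alpha\ge2$, and $\partial_pD_1\gtrsim\log U$.

Move $p$ by $1/(4\sqrt m)$, or move $q$ by $c/\sqrt{nU}\le1/U$ for a small constant $c$. In either case the KL divergence between the data laws is $O(1)$, because the KL divergence between Bernoulli laws of means $x'$ and $x$ is at most $(x-x')^2/(x(1-x))$. Le Cam's bound now gives the last two terms of both theorems.

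\paragraph{The term involving $\Lambda$.}
Let $\varepsilon>0$ be a small constant, and set
\begin{align*}
\kappa=k-2,\qquad L=2\lceil\Lambda\rceil,\qquad \lambda=\varepsilon\min\left\{\frac1{n\Lambda},\frac1{kU}\right\}.
\end{align*}
We show that $R_\alpha\gtrsim kU^\alpha\lambda$. This is the first term of Theorem \ref{thm:alpha}. For $\alpha=1$ it is the second term of Theorem \ref{thm:KL}, because $n\gtrsim kU/\log k$.

For $z_i=(t_i,y_i)\in[0,\alpha]\times[0,L^2]$, $1\le i\le\kappa$, define
\begin{align*}
(p_i,q_i)=\Big(\frac{U\lambda t_i}\alpha,\ \lambda(1+y_i)\Big),\quad
(p_{k-1},q_{k-1})=\Big(1-\sum_{i\le\kappa}p_i,\ \frac12\Big),\quad
(p_k,q_k)=\Big(0,\ \frac12-\sum_{i\le\kappa}q_i\Big).
\end{align*}
Since $L^2\lesssim(\log k)^2\lesssim U$, both sums are $O(\varepsilon)$, and these pairs lie in $\calM_k(U)$.

On this family $D_\alpha$ ranges over an interval of length $J\lesssim(1+\Lambda)kU^\alpha\lambda$. Indeed, the term of symbol $k-1$ varies by $O(kU\lambda)$. The term of a symbol $i\le\kappa$ lies in $[0,U^\alpha\lambda]$ if $\alpha\ge2$, and in $[-q_i,p_i\log U]$ if $\alpha=1$. Projecting an estimator $\widehat D$ onto this interval does not increase its risk on the family, so we assume that it takes values there.

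Let $\tau=\sum_{t=0}^\alpha(-1)^{\alpha-t}\binom\alpha t\delta_t$ be the $\alpha$th finite difference, and let $\rho=\tau\otimes\sigma$. Fix all coordinates except $z_i$. Terms of $D_\alpha$ that do not involve $y_i$ are annihilated by $\sigma$. What remains is a multiple of $p_i^\alpha\varphi(q_i)$, so Lemma \ref{lem:sigma}(c) gives
\begin{align}\label{eq:gap}
\int D_\alpha\,\rho(dz_i)\gtrsim U^\alpha\lambda .
\end{align}
Next we bound the same integral of $\bE\widehat D$, after subtracting a constant so that $|\widehat D|\le J$. The variable $t_i$ moves only $P$, and $y_i$ moves only $Q$. The integral against $\tau$ is an $\alpha$th derivative at an intermediate point, and the integral against $\sigma$ is given by Lemma \ref{lem:sigma}(a). Apply \eqref{eq:deriv} to the two samples in turn, or use the trivial bounds $\|\tau\|=2^\alpha$ and $\|\sigma\|\le C_0$. We obtain
\begin{align}\label{eq:small}
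\left|\int\bE\widehat D\,\rho(dz_i)\right|\lesssim J\eta,\qquad
\eta=\min\{1,mU\lambda\}^\alpha\cdot\min\{1,L!\,(2n\lambda)^{L+2}\}.
\end{align}
The constants in \eqref{eq:gap}, \eqref{eq:small} and the bound on $J$ do not depend on $\varepsilon$. We check that $(1+\Lambda)k\eta=O(\varepsilon^2)$.
\begin{itemize}
\item If $\Lambda\ge1$, then $2n\lambda L\le8\varepsilon$ and $k\min\{1,mU\lambda\}^\alpha\le B^\alpha\le e^{\alpha\Lambda}$. Hence $(1+\Lambda)k\eta\le e^{(\alpha+1)\Lambda}(8\varepsilon)^{2\Lambda}=O(\varepsilon^2)$.
\item If $\Lambda<1$, then $\alpha\ge2$ and $B=k^{1/\alpha}mU/n\le2\Lambda$, because $k$ is large. Hence $mU\lambda\le2\varepsilon k^{-1/\alpha}$, and $(1+\Lambda)k\eta\le2(2\varepsilon)^\alpha$.
\end{itemize}
For small $\varepsilon$, the bias $b=D_\alpha-\bE\widehat D$ therefore satisfies $\int b\,\rho(dz_i)\gtrsim U^\alpha\lambda$. Lemma \ref{lem:hybrid} with $w=0$ gives $R_\alpha\gtrsim kU^\alpha\lambda$. This completes the proof of Theorem \ref{thm:alpha}.

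\subsection{The remaining term for the KL divergence}
It remains to show that $R_1\gtrsim k/(m\log k)$. Let $\kappa=k-1$, $L=2\lceil\log k\rceil$ and $\lambda=\varepsilon/(m\log k)$. For $y\in[0,L^2]^\kappa$, define
\begin{align*}
(p_i,q_i)=\Big(\lambda y_i,\ \frac1{2\kappa}\Big)\quad(i\le\kappa),\qquad (p_k,q_k)=\Big(1-\sum_{i\le\kappa}p_i,\ \frac12\Big).
\end{align*}
Since $m\gtrsim k/\log k$ and $U\gtrsim(\log k)^2$, a small $\varepsilon$ ensures
\begin{align*}
\lambda L^2\le\min\Big\{\frac12,\frac U{2\kappa}\Big\},\qquad C_0\kappa\lambda\le\frac14 .
\end{align*}
The pair thus lies in $\calM_k(U)$ whenever $p_k\ge0$. We may assume that $0\le\widehat D\le\log U$. Put $b=D_1-\bE\widehat D$ where $p_k\ge0$, and $b=0$ elsewhere.

Fix the coordinates other than $y_i$, with $\sum_{j\ne i}\lambda y_j<\frac12$. Then $p_k>0$ for every $y_i\in[0,L^2]$. Up to an affine function of $y_i$, the divergence equals $\lambda y_i\log y_i+p_k\log p_k$. The second summand has a positive derivative of the even order $L+2$ in $y_i$. Parts (a) and (c) of Lemma \ref{lem:sigma} therefore give $\int D_1\,\sigma(dy_i)\ge c_0\lambda$. On the other hand, part (a) and \eqref{eq:deriv} give
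\begin{align*}
\left|\int\bE\widehat D\,\sigma(dy_i)\right|\le L!\,(2m\lambda)^{L+2}\log U\le(8\varepsilon)^{2\log k}\cdot2m\lambda\log U\le\frac{c_0\lambda}2 .
\end{align*}
The last step holds for small $\varepsilon$, because $m\log U$ is at most a fixed power of $k$. Lemma \ref{lem:hybrid} with $\rho=\sigma$ and $w(y)=\lambda y$ now gives $R_1\gtrsim k\lambda$. This completes the proof of Theorem \ref{thm:KL}.

\section{Proof of Main Lemmas}\label{app:main}
\subsection{Proof of Lemma \ref{lem:approx}}
Let $\bar n=n+\alpha-1$, $r=\max\{\alpha-1,1\}$ and $K\sim\Bin(\bar n,q)$. We first construct a sequence $a$ such that
\begin{align}\label{eq:kernel}
a(0)=\dots=a(r-1)=1,\qquad |a(j)|\lesssim e^{2\alpha L}2^{-j},\qquad |A(q)|\lesssim\frac1{nLq},
\end{align}
where $A(q)=\bE a(K)$. For $0<x\le\bar n$, put
\begin{align*}
a_x(j)=\Big(-\frac x{\bar n}\Big)^j\binom{\bar n}{j+2}\Big/\binom{\bar n}2,\qquad\text{so that}\qquad |a_x(j)|\le\frac{x^j}{j!}\le e^{2x}2^{-j}.
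\end{align*}
For $0<q<1$, let $t^2=xq/(\bar n(1-q))$. Then
\begin{align*}
\binom{\bar n}2t^2\,\bE a_x(K)=(1-q)^{\bar n}\sum_j\binom{\bar n}{j+2}t^{j+2}\binom{\bar n}j(-t)^j .
\end{align*}
The sum is the coefficient of $w^2$ in $(1+tw)^{\bar n}(1-t/w)^{\bar n}$. On the unit circle,
\begin{align*}
|(1+tw)(1-t/w)|=|1-t^2+2\mathrm{i}t\operatorname{Im}w|\le1+t^2 .
\end{align*}
Since $(1-q)(1+t^2)=1-q+qx/\bar n\le1$, Cauchy's estimate gives
\begin{align*}
|\bE a_x(K)|\le\frac1{\binom{\bar n}2t^2}\le\frac2{(\bar n-1)xq}.
\end{align*}
By continuity this also holds at $q=1$.

Now take $a=\sum_{\ell=1}^r\gamma_\ell a_{\ell L}$. As $a_{\ell L}(j)=\ell^ja_L(j)$, the first condition in \eqref{eq:kernel} is the Vandermonde system $\sum_\ell\gamma_\ell\ell^j=1/a_L(j)$ for $0\le j<r$. Its right side is $O(1)$ because $L\ge1$. Hence $\gamma_\ell=O(1)$, and \eqref{eq:kernel} follows.

If $\alpha\ge2$, take $c_j=-G(j)a(j+r)$. By \eqref{eq:shift} and the first condition in \eqref{eq:kernel},
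\begin{align*}
q^r\sum_j\pi_j(q)(G(j)+c_j)=\bE\big[(1-a(K))\ind\{K\ge r\}\big]=1-A(q).
\end{align*}
The approximation error is therefore $qA(q)=O(1/(nL))$.

If $\alpha=1$, take $c_j=-\sum_{\ell=j+1}^na(\ell)/\ell$, and let
\begin{align*}
\psi(q)=\sum_j\pi_j(q)(G(j)+c_j)=\sum_{\ell=1}^n\frac{1-a(\ell)}\ell\,\bP(K<\ell).
\end{align*}
Since $\frac d{dq}\bP(K<\ell)=-\ell\pi_\ell(q)/q$ and $a(0)=1$, we have $\psi'(q)=-(1-A(q))/q$. Also $\psi(1)=0$. The approximation error is therefore $q\int_q^1A(x)\,dx/x=O(1/(nL))$.

In both cases the bound on $c_j$ is immediate from \eqref{eq:kernel}.\qed

\subsection{Proof of Lemma \ref{lem:var}}
Let $\theta_i=(1+nq_i)^{-1}$, so that $\theta_i\le1$ and $p_i\theta_i\le U/n$. Suppose that a function $v$ satisfies $|v(j)|\lesssim(j+1)^{-s}$ and $|v(j+1)-v(j)|\lesssim(j+1)^{-s-1}$. Since $u(x+1)-u(x)=\alpha(x)_{\alpha-1}/(m)_\alpha$, Lemmas \ref{lem:ES} and \ref{lem:binom} give
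\begin{align}\label{eq:master}
\var\Big(\sum_iu(M_i)v(N_i)\Big)\lesssim\sum_i\theta_i^{2s}\left(\frac{p_i^\alpha}{m^\alpha}+\frac{p_i^{2\alpha-1}}m+p_i^{2\alpha}\theta_i\right).
\end{align}

For $S_j$, take $v=(j+2)^{-\alpha-1}\ind\{\cdot=j\}$ and $s=\alpha$. With $z=n/(mU)$, the right side of \eqref{eq:master} is at most $k(U/n)^{2\alpha}(z^\alpha+z+1)$. Hence $n^{2\alpha-2}\var(S_j)\lesssim(j+2)^{2\alpha+2}V$. Taking square roots and summing against $2^{-j}$ proves the first claim.

For $T$ with $\alpha\ge2$, take $v=n^{1-\alpha}G$ and $s=\alpha-1$. This is allowed because $G(j)-G(j+1)=(\alpha-1)G(j)/(j+\alpha)$. Since $2s\ge\alpha$ and $\sum_ip_i=1$, the right side of \eqref{eq:master} is at most
\begin{align*}
k\Big(\frac U{nm}\Big)^\alpha+\frac1m\Big(\frac Un\Big)^{2\alpha-2}+\Big(\frac Un\Big)^{2\alpha-1}.
\end{align*}
Multiplying by $n^{2\alpha-2}$ proves the second claim.\qed

\subsection{Proof of Lemma \ref{lem:sigma}}
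Let $\calY=\{0,2,3\}\cup\{1,4,9,\dots,L^2\}$, a set of $L+3$ nodes. Define $\sigma$ by the partial fraction expansion
\begin{align*}
\Phi(s)=\frac1s\prod_{y\in\calY\setminus\{0\}}\frac y{s+y}=\sum_{y\in\calY}\frac{\sigma(y)}{s+y},\qquad\text{that is,}\qquad
\sigma(y)=\frac{6\,(L!)^2}{\prod_{y'\ne y}(y'-y)} .
\end{align*}

(a) As $L$ is even, $\int f\,d\sigma$ is $6(L!)^2$ times the divided difference $\sum_yf(y)/\prod_{y'\ne y}(y-y')$. By the mean value theorem for divided differences, the latter equals $f^{(L+2)}(\xi)/(L+2)!$. Thus $\omega=6(L!)^2/(L+2)!\le L!$.

(b) We have $\sigma(0)=1$ and $\sigma(\calY)=0$, so $\|\sigma\|\ge2$. For $y\in\{2,3\}$ we have $|\sigma(y)|\le3\prod_{i\le L}|1-y/i^2|^{-1}=O(1)$. For $1\le j\le L$,
\begin{align*}
|\sigma(j^2)|=\frac6{|(j^2-2)(j^2-3)|}\cdot\frac{2\,(L!)^2}{(L-j)!\,(L+j)!}=O(j^{-4}),
\end{align*}
since the second factor is at most $2$. Summing gives the bound.

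(c) The reciprocals of the nonzero nodes sum to less than $3$, so $\Phi(s)\ge e^{-3s}/s$ for $s>0$. Integrate the identities
\begin{align*}
y\log y=\int_0^\infty\Big(\frac y{1+s}-1+\frac s{s+y}\Big)ds,\qquad
-\log(1+y)=\int_1^\infty\Big(\frac1{s+y}-\frac1s\Big)ds
\end{align*}
against $\sigma$. The results are $\int_0^\infty s\Phi(s)\,ds$ and $\int_1^\infty\Phi(s)\,ds$, which are bounded below by absolute constants. Finally, $\int(1+y)^{-r}d\sigma$ is the coefficient of $x^{r-1}$ in
\begin{align*}
\Phi(1-x)=\Phi(1)\prod_{y\in\calY}\Big(1-\frac x{1+y}\Big)^{-1}.
\end{align*}
Each factor has nonnegative coefficients and constant term $1$, and the factor for $y=0$ is $1/(1-x)$. The coefficient is therefore at least $\Phi(1)\ge e^{-3}$.\qed

\subsection{Proof of Lemma \ref{lem:hybrid}}
Write $\rho=\frac12\|\rho\|(\rho_+-\rho_-)$ with mutually singular probability measures $\rho_\pm$. Let $R=\max|b|$, $\chi(s)=\max\{1-2s,0\}$ and $\bar b(z)=b(z)\chi(\sum_jw(z_j))$. Fix $i$ and put $s=\sum_{j\ne i}w(z_j)$. Since $\chi$ is $2$-Lipschitz and vanishes for $s\ge\frac12$,
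\begin{align*}
\int\bar b(z)\,\rho(dz_i)\ge\gamma\chi(s)-2R\int w\,d|\rho|\ge\gamma\chi(s)-\frac R{2\kappa}.
\end{align*}
If each $z_j$ with $j\ne i$ is drawn from $\rho_+$ or from $\rho_-$, then $\bE s\le\frac14$, and so $\bE\chi(s)\ge\frac12$. Replace $\rho_-$ by $\rho_+$ one coordinate at a time and add the $\kappa$ differences. This gives
\begin{align*}
R\|\rho\|\ge\frac{\|\rho\|}2\int\bar b\,d(\rho_+^{\otimes\kappa}-\rho_-^{\otimes\kappa})\ge\frac{\kappa\gamma}2-\frac R2,
\end{align*}
which is the claim.\qed

\section{Proof of Auxiliary Lemmas}\label{app:auxproof}
\subsection{Proof of Lemma \ref{lem:ES}}
The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that a function $Z$ of independent variables satisfies $\var(Z)\le\sum_s\bE[(Z-Z_s)^2]$, whenever each $Z_s$ is a function of the variables other than the $s$th. Let $Z=\sum_if(M_i,N_i)$, and let $Z_s$ be the same sum with the $s$th observation removed from the counts. An observation from $P$ equals $i$ with probability $p_i$, independently of the others. In that case $Z-Z_s=f(M_i'+1,N_i)-f(M_i',N_i)$, where $M_i'$ counts the remaining occurrences of $i$. Observations from $Q$ are handled in the same way.\qed

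\subsection{Proof of Lemma \ref{lem:binom}}
Identity \eqref{eq:shift} follows by writing out the binomial coefficients. Summing it over $j$, for $n$ or $n-1$ trials, gives $\bE\prod_{\ell=1}^s(X+\ell)^{-1}\le(nq)^{-s}$. Hence $\bE[(X+1)^{-s}]\le\min\{1,s!\,(nq)^{-s}\}$. For the last bound, $(X)_s^2$ is a fixed linear combination of the $(X)_\ell$ with $s\le\ell\le2s$, and $0\le\bE(X)_\ell\le(nq)^\ell$.\qed

\end{document}
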